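\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\title{Classification of flexible semidiscrete surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for infinitesimal and finite
flexibility of semidiscrete surfaces with developable or skew ribbons. This
solves a problem of Karpenkov. A strongly generic 3-ribbon surface is finitely
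flexible if and only if along each ruling it is of one of two explicit types,
linear or cubic. For any number of ribbons we show that flexibility of order
$11$ implies finite flexibility. For developable surfaces the optimal order is
$5$. For real analytic surfaces we extend the criterion from the strongly
generic to the weakly generic case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An \emph{$n$-ribbon surface} is a sequence $f=(f_0,\dots,f_n)$ of curves
$f_i:[a,b]\to\R^3$. The segments joining $f_i(t)$ to $f_{i+1}(t)$ sweep out a
ruled surface, called a \emph{ribbon}. We ask when such a semidiscrete surface
can be deformed so that every ribbon keeps its inner geometry and its rulings.

The smooth version of this question, on bendings that preserve a conjugate
net, goes back to L.~Bianchi~\cite{Bia}. The discrete version concerns
quadrilateral meshes~\cite{SBH}. Flexible $3\times3$ meshes with planar faces
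were classified by I.~Izmestiev~\cite{Izm}. For skew faces there are partial
classifications, see~\cite{Liu}.

The general semidiscrete question was studied by O.~Karpenkov~\cite{Kar}. He
proved that generic 2-ribbon surfaces have one degree of flexibility, reduced
the case of $n$ ribbons to that of three, and found a necessary condition for
infinitesimal flexibility of 3-ribbon surfaces. He left open the problem of
finding sufficient conditions for infinitesimal and finite flexibility
\cite[Problem~1]{Kar}.

The later results known to us concern developable ribbons. Flexible families
include T-surfaces~\cite{IRT}, P-nets~\cite{Naw}, and curved folds with
constant fold angle~\cite{Dem}. Pairs of planar folds were treated by
K.~Mundilova and G.~Nawratil~\cite{MN}. The closest result is due to
Mundilova~\cite{Mun}. She found two conditions that are necessary and
sufficient for finite flexibility when the whole surface is folded from a flat
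sheet.

\medskip

We solve Karpenkov's problem in the class of surfaces in which it was posed,
without any developability assumption. Theorem~\ref{inf} describes all
infinitesimal flexions of a weakly generic surface and shows that the necessary
condition of~\cite{Kar} is sufficient. Our main result is the following (see
Theorems~\ref{main} and~\ref{nribbon}).

\medskip
\noindent{\bf Finite flexibility criterion.}
{\it For a strongly generic $n$-ribbon surface, $n\ge3$, the following are
equivalent:

--- the surface is finitely flexible;

--- the surface is flexible of order $11$;

--- at every $t$, each 3-ribbon subsurface is of linear or of cubic type.}

\medskip

The two types are defined by explicit equations in Subsection~\ref{types}. In
the linear type the tangents of the two half dihedral angles stay proportional
during the deformation. In the cubic type the bending of the middle ribbon
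obeys an Abel differential equation. Moreover, each of the two inner curves
either keeps its torsion or has, up to sign, the same geodesic curvature in
both adjacent ribbons. Apart from some degenerate cases, we solve the equations
of both types in terms of the middle ribbon. The surfaces of~\cite{Mun} are the
developable ones in which every inner curve has equal geodesic curvatures on
its two sides.

For real analytic surfaces weak genericity is enough to obtain a complete
criterion (Theorem~\ref{analytic}). For developable surfaces the order $11$ can
be replaced by $5$, but not by $4$ (Theorem~\ref{five}). In general it cannot
be replaced by $8$ (Proposition~\ref{eight}), and we do not decide whether $9$
or $10$ suffices.

\medskip
{\bf Organization of the paper.}
Section~1 contains the definitions. In Section~2 we describe isometric
deformations in terms of dihedral angles. Infinitesimal flexibility is treated
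in Section~3. In Section~4 we classify and construct finitely flexible 3-ribbon
surfaces. Section~5 deals with any number of ribbons, and Section~6 with
developable surfaces.

\section{Basic notions and definitions}

We use the setting of~\cite{Kar}. Let $n\ge2$. The curves $f_0$, $f_n$ are of
class $C^1$, and the \emph{inner curves} $f_1,\dots,f_{n-1}$ are of class
$C^2$. We denote this space of surfaces by $C^{1,2,\dots,2,1}$. A dot stands
for $d/dt$, the triple product is $(\cdot,\cdot,\cdot)$, and
$\Delta f_i=f_{i+1}-f_i$. For an inner curve put
\[
V_i=(\dot f_i,\Delta f_{i-1},\Delta f_i),\quad
M_i^-=(\dot f_i,\ddot f_i,\Delta f_{i-1}),\quad
M_i^+=(\dot f_i,\ddot f_i,\Delta f_i).
\]

\begin{definition}
A surface is \emph{weakly generic} if the functions $V_i$ have no zeros. It is
\emph{strongly generic} if the functions $V_i$ and $M_i^\pm$ have no zeros.
\end{definition}

The \emph{invariants} of the $i$-th ribbon are the six scalar products of the
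vectors $\dot f_i,\Delta f_i,\dot f_{i+1}$ and their triple product. The ribbon
is \emph{developable} if this triple product vanishes identically, and
\emph{skew} otherwise.

\begin{definition}
An \emph{isometric deformation} of $f$ is a $C^1$ path $f^\lambda$,
$|\lambda|<\lambda_0$, in $C^{1,2,\dots,2,1}$ with $f^0=f$ that preserves all
invariants. The surface is \emph{finitely flexible} if it has an isometric
deformation whose velocity at $\lambda=0$ is not an infinitesimal Euclidean
motion.
\end{definition}

\begin{definition}
The surface $f$ is \emph{flexible of order $m$} if some polynomial path
$f+\lambda f^{[1]}+\dots+\lambda^mf^{[m]}$ in $C^{1,2,\dots,2,1}$ preserves all
invariants modulo $\lambda^{m+1}$, and $f^{[1]}$ is not an infinitesimal
Euclidean motion. A vector $f^{[1]}$ that preserves the invariants to first
order is an \emph{infinitesimal flexion}.
\end{definition}

\begin{remark}
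The definitions in~\cite{Kar} list only the scalar products, although the
proofs there use the triple product too. Its square is the Gram determinant, so
its invariance is automatic for finite deformations, and also for infinitesimal
ones wherever it is nonzero. For a developable ribbon it has to be imposed,
since otherwise the ribbon could be twisted to first order.
\end{remark}

\section{Isometric deformations and dihedral angles}

In this section $f$ is weakly generic. We show that its deformations are
governed by one scalar differential equation for each inner curve. For curved
folds and for developable ribbons this approach is known, see
\cite{FT,Dem,MunT}.

\subsection{Basic relations}\label{basic}

Fix an inner curve. Call one adjacent ribbon the \emph{first} and the other the
\emph{second}. Objects of the second ribbon carry a star. Let $T$ be the unit
tangent of the curve, and $e$ the unit vector along the ruling $\Delta f$ of
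the first ribbon. Let $N$ be a continuous unit vector orthogonal to $T$ and
$e$, and let $S=N\times T$. Write
\[
e=\cos\alpha\,T+\sin\alpha\,S,\qquad \dot T=gS+\kappa N,\qquad
\dot S=-gT+\tau N .
\]
We call $g,\kappa,\tau$ the \emph{coefficients} of the frame $(T,S,N)$. Put
$\delta=\tau+\kappa\cot\alpha$. Since
$\langle\dot e,N\rangle=\delta\sin\alpha$, the ribbon is developable exactly
when $\delta\equiv0$.

Define the \emph{dihedral angle} $\theta$ by
$S^*=\cos\theta\,S+\sin\theta\,N$. By weak genericity $\sin\alpha$,
$\sin\alpha^*$, and $\sin\theta$ have no zeros. We have
\begin{equation}\label{turn}
g^*=g\cos\theta+\kappa\sin\theta,\qquad
\kappa^*=\kappa\cos\theta-g\sin\theta,\qquad \tau^*=\tau+\dot\theta .
\end{equation}
Introduce the functions
\begin{gather*}
p=\frac{g}{\sin\alpha},\qquad q=\frac{g^*}{\sin\alpha},\qquad
z=\frac{\kappa}{\sin\alpha},\qquad w=\frac{\kappa^*}{\sin\alpha},\\
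k=\cos\alpha,\qquad l=\sin\alpha\cot\alpha^*,\qquad C=\delta^*-\delta,\qquad
D=q^2-p^2 .
\end{gather*}
Strong genericity means that $zw$ has no zeros at any inner curve. For a
variable angle $\Theta$ put
\begin{equation}\label{ZW}
Z=\frac{q-p\cos\Theta}{\sin\Theta},\qquad
W=\frac{q\cos\Theta-p}{\sin\Theta},\qquad\text{so that}\quad Z^2-W^2=D .
\end{equation}
Equations~\eqref{turn} say that $Z=z$ and $W=w$ for $\Theta=\theta$, and that
$\theta$ is a solution of
\begin{equation}\label{ode}
\dot\Theta=C+kZ-lW .
\end{equation}
Reversing $N$ or $N^*$ replaces $(\theta,q,w,l)$ by $(\theta+\pi,-q,-w,-l)$ and
preserves $p,z,k,C$.

It is convenient to use tangents of half angles, as is customary for meshes
\cite{Izm}. Put
\[
x=\tan\frac\theta2,\quad X=\frac1x\tan\frac\Theta2,\quad
A=\frac{z-w}2=\frac{(q+p)x}2,\quad B=\frac{z+w}2=\frac{q-p}{2x}.
\]
Then $Z=AX+B/X$, $W=B/X-AX$, and $D=4AB$. The logarithmic derivative of
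$\tan(\Theta/2)$ is $\dot\Theta/\sin\Theta$. Hence \eqref{ode} takes the form
\begin{equation}\label{odeX}
\dot X=XL(X),\qquad L(X)=\frac12\sum_{m=\pm1,\pm2}\gamma^{(m)}(X^m-1),
\end{equation}
where
\[
\gamma=\big(\gamma^{(2)},\gamma^{(1)},\gamma^{(-1)},\gamma^{(-2)}\big)
=\Big((k+l)Ax,\ Cx,\ \frac Cx,\ \frac{(k-l)B}x\Big).
\]

\subsection{Bending of one ribbon}

The next lemma is the classical Minding bending of ruled surfaces, see
\cite[Chapter~5]{PW}.

\begin{lemma}\label{bend}
The ribbons with the same invariants as the $i$-th ribbon of $f$ are obtained
by applying to $\dot f_i,\Delta f_i,\dot f_{i+1}$ a rotation $R(t)$ with
\[
\dot Ru=\rho\,R(u\times e)\qquad(u\in\R^3),
\]
where $\rho(t)$ is an arbitrary continuous function. Along each inner boundary
curve this preserves $\alpha,g,\delta$ and replaces $z$ by $z+\rho$.
\end{lemma}

We call $\rho$ the \emph{bending} of the ribbon.

\begin{proof}
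Along an inner boundary curve, the tangent and the ruling are independent and
of class $C^1$. They determine a $C^1$ rotation $R$. The invariants then force
the third vector to be rotated by $R$ as well. The compatibility condition
$(R\Delta f_i)\dot{}=R\dot f_{i+1}-R\dot f_i$ means that $\dot Re=0$, which is
the stated equation. The frame $(RT,RS,RN)$ has coefficients $g$,
$\kappa+\rho\sin\alpha$, and $\tau-\rho\cos\alpha$.
\end{proof}

\subsection{The configuration set}

For the inner curve $f_i$ let $\Theta_i(t,s)$ be the solution of~\eqref{ode}
with $\Theta_i(a,s)=\theta_i(a)+s$. For small $s$ it exists on $[a,b]$, is
$C^1$ in $t$, and is analytic in $s$, with $\partial_s\Theta_i>0$. It
prescribes the bending $Z-z$ to the first ribbon and the bending
$(W-w)\sin\alpha/\sin\alpha^*$ to the second. Denote these two functions by
$\rho_i^-(t,s)$ for the ribbon $(f_{i-1},f_i)$ and by $\rho_i^+(t,s)$ for the
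ribbon $(f_i,f_{i+1})$. Interchanging the first and the second ribbon only
changes the sign of~$s$.

The \emph{configuration set} $\Gamma(f)$ is the germ at $0\in\R^{n-1}$ of the
set of solutions of
\begin{equation}\label{conf}
\rho_i^+(t,s_i)=\rho_{i+1}^-(t,s_{i+1})\qquad
\text{for all }t\in[a,b],\quad 1\le i\le n-2 .
\end{equation}

\begin{proposition}\label{reduction}
Up to Euclidean motions, the surfaces near $f$ with the same invariants
correspond bijectively to the points of $\Gamma(f)$. Moreover:

$(i)$ $f$ is finitely flexible if and only if $\Gamma(f)$ contains a $C^1$
curve passing through $0$ with nonzero velocity;

$(ii)$ $f$ is flexible of order $m$ if and only if \eqref{conf} has a solution
$s(\lambda)$ modulo $\lambda^{m+1}$ with $s(0)=0$ and $s'(0)\ne0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{bend} a surface with the same invariants has the same
$p,q,k,l,C$. So its dihedral angles are $\Theta_i(\cdot,s_i)$ for some $s$, and
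its ribbons have bendings $\rho_i^\pm(\cdot,s_i)$. Each ribbon has only one
bending, whence \eqref{conf}. The bendings and the angles at $t=a$ determine
the surface up to a motion.

Conversely, let $s\in\Gamma(f)$, and bend every ribbon as prescribed. Let $R$
and $R^*$ be the rotations of the two ribbons at an inner curve. The frame
$R(T,S,N)$ has coefficients $g$, $Z\sin\alpha$, $\delta-kZ$. Turn it by
$\Theta$ about its first vector. By \eqref{turn}, \eqref{ZW}, and~\eqref{ode}
the new frame has coefficients $g^*$, $W\sin\alpha$, $\delta^*-lW$. These are
also the coefficients of $R^*(T,S^*,N^*)$. Choose the initial rotations, one
ribbon after another, so that the two frames agree at $t=a$. Then they agree
for all $t$. In particular $RT=R^*T$, so after translations the bent ribbons
fit together. The inner curves are $C^2$ because $R$ is $C^1$.

Both constructions consist of analytic operations and of solving differential
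equations that depend analytically on $s$. Hence they take $C^1$ families to
$C^1$ families, and they can be carried out over
$\R[\lambda]/(\lambda^{m+1})$. A family is a motion to first order exactly when
$s'(0)=0$. This gives $(i)$ and $(ii)$.
\end{proof}

\section{Infinitesimal flexibility}

In this section we find all infinitesimal flexions. As in~\cite{Kar}, put
\[
H_i=\frac{(\dot f_i,\Delta\dot f_{i-1},\Delta f_i)
+(\dot f_i,\Delta f_{i-1},\Delta\dot f_i)}{V_i},\qquad
\Lambda=\frac{M_1^-V_2^2}{M_2^+V_1^2}.
\]

\begin{theorem}\label{inf}
Let $f$ be a weakly generic $n$-ribbon surface. The space of its infinitesimal
flexions modulo Euclidean motions is isomorphic to the space of
$\xi\in\R^{n-1}$ such that, for all $t$ and $1\le i\le n-2$,
\[
\xi_i\,\frac{M_i^-(t)}{V_i(t)^2}\exp\int_a^tH_i
=\xi_{i+1}\,\frac{M_{i+1}^+(t)}{V_{i+1}(t)^2}\exp\int_a^tH_{i+1}.
\]
In particular, a strongly generic 3-ribbon surface is infinitesimally flexible
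if and only if $\Lambda(t)\exp\int_a^t(H_1-H_2)$ is constant.
\end{theorem}

The ``only if'' part of the last statement is Karpenkov's theorem.

\begin{proof}
By Lemma~\ref{bend}, taken modulo $\lambda^2$, an infinitesimal flexion acts on
the $i$-th ribbon by an angular velocity $\omega_i(t)$ with
$\dot\omega_i=r_i\Delta f_i$. Adjacent ribbons fit together if and only if
$\omega_i-\omega_{i-1}=\eta_i\dot f_i$ for some function $\eta_i$. So the
flexions modulo motions correspond to the solutions of
\[
\dot\eta_i\dot f_i+\eta_i\ddot f_i=r_i\Delta f_i-r_{i-1}\Delta f_{i-1},
\qquad 1\le i\le n-1.
\]
In the basis $\dot f_i,\Delta f_{i-1},\Delta f_i$ this equation reads
\[
(\eta_iV_i)\dot{}=H_i\,\eta_iV_i,\qquad r_{i-1}=-\eta_iM_i^+/V_i,\qquad
r_i=-\eta_iM_i^-/V_i .
\]
Thus $\eta_iV_i=\xi_i\exp\int_a^tH_i$ with a constant $\xi_i$. The only
remaining requirement is that the two expressions for $r_i$ agree for
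$1\le i\le n-2$.
\end{proof}

\section{Finite flexibility of 3-ribbon surfaces}

In this section $n=3$. At both inner curves we take the middle ribbon as the
first one, and an index $j=1,2$ refers to the curve $f_j$. We assume that $f$
is weakly generic and that $w_1w_2$ has no zeros. This holds for all strongly
generic surfaces. We choose the normals so that $w_1w_2>0$.

\subsection{Linear and cubic types}\label{types}

\begin{definition}
The surface is of \emph{linear type at $t$} if the functions $z_1-z_2$ and
$w_1-w_2$ vanish at $t$ together with their first derivatives, and
$\gamma_1(t)=\gamma_2(t)$.
\end{definition}

\begin{definition}\label{special}
An inner curve is \emph{special at $t$} if it is of one of the following two
kinds. In each case we attach to it a polynomial $E(Z)$ of degree at most $3$.

--- The curve is \emph{isogonal} if $D=\dot D=0$. Then $q=\varepsilon p\neq0$
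with $\varepsilon=\pm1$, and
\begin{equation}\label{Eiso}
E(Z)=\frac{\dot p}pZ+\frac{Z^2+p^2}{2p}\big(C+(k+\varepsilon l)Z\big).
\end{equation}

--- The curve is \emph{torsion-preserving} if $D\ne0$ and
\[
qC=0,\qquad qk=pl,\qquad p\dot q-q\dot p=plD .
\]
Then
\begin{equation}\label{Etor}
E(Z)=\frac{\dot D}{2D}Z-\frac{Z^2-D}{D}\big(pC+(pk-ql)Z\big).
\end{equation}
\end{definition}

\begin{definition}
The surface is of \emph{cubic type at $t$} if both inner curves are special at
$t$ and the polynomial $E_2(z_2+\rho)-E_1(z_1+\rho)$ does not depend on $\rho$.
\end{definition}

If $f$ is of class $C^3$, all derivatives above exist. In the class
$C^{1,2,2,1}$ the vector
\[
v=(z_1,w_1,z_2,w_2)
\]
is only continuous, and we use the following convention. The cubic type at $t$
includes the requirement that $v/|v|$ be differentiable at $t$. The dots in
Definition~\ref{special} are then computed by the chain rule from
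$\dot v:=|v|\,(v/|v|)\dot{}$ and
\[
p=\frac{z\cos\theta-w}{\sin\theta},\qquad q=\frac{z-w\cos\theta}{\sin\theta}.
\]
Adding a multiple of $v$ to $\dot v$ does not affect speciality, and it adds
the same multiple of $Z$ to $E_1$ and $E_2$. So the convention changes nothing
for $C^3$ surfaces.

\begin{theorem}\label{main}
For a 3-ribbon surface $f$ in $C^{1,2,2,1}$ as above, the following are
equivalent:

$(i)$ $f$ is finitely flexible;

$(ii)$ $f$ is flexible of order $11$;

$(iii)$ at every $t\in[a,b]$ the surface is of linear or of cubic type.
\end{theorem}

The idea of the proof is as follows. Each ruling of the middle ribbon imposes
one relation between the two dihedral angles, and the surface is flexible when
the flow of~\eqref{ode} carries these relations into each other. The
obstruction to this is an explicit algebraic function $\Psi$. We bound the
order of its zeros and determine when it vanishes identically.

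\subsection{Preliminary statements}

Fix $t$. In this subsection $\dot v$ is an arbitrary vector of $\R^4$, from
which $\dot A,\dot B,\dot p,\dot q,\dot D$ are computed by the chain rule. For
each inner curve put
\[
U=\dot AX+\dot B/X+(AX-B/X)L(X).
\]
If $\dot v$ is the derivative of $v$, then $U$ is the derivative of $Z$ along
the solutions of~\eqref{odeX}. Since $\partial_\Theta Z=-W/\sin\Theta$ and
$w\ne0$, we may regard $X$, $W$, and $U$ as functions of $Z$ near $z$.

\begin{lemma}\label{U}
If $D\ne0$, then $U=E(Z)+W\,O(Z)$, where $E$ is given by~\eqref{Etor} and
\[
D\cdot O(Z)=p\dot q-q\dot p-plD-qCZ-(qk-pl)Z^2 .
\]
If $q=\varepsilon p$, then
\[
U=\frac{\dot D}{4Z}+\frac{\dot p+\varepsilon\dot q}{2p}Z
+\frac{Z^2+p^2}{2p}\big(C+(k+\varepsilon l)Z\big).
\]
In particular, $U$ is a polynomial in $Z$ if and only if the curve is special,
and then $U=E$.
\end{lemma}

\begin{proof}
The statement involves only first derivatives at $t$, so we may assume that $v$
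is differentiable with derivative $\dot v$. By \eqref{ZW} and~\eqref{ode},
\[
U=\frac{\dot q-\dot p\cos\Theta-W(C+kZ-lW)}{\sin\Theta}.
\]
For $D\neq0$ substitute
\[
\frac1{\sin\Theta}=\frac{qZ+pW}D,\qquad \cot\Theta=\frac{pZ+qW}D,\qquad
W^2=Z^2-D.
\]
For $q=\varepsilon p$ substitute
\[
\frac1{\sin\Theta}=\varepsilon\,\frac{p^2+Z^2}{2pZ},\qquad
\cot\Theta=\frac{p^2-Z^2}{2pZ},\qquad W=-\varepsilon Z .
\]
The last claim follows because $W$ is not a rational function of $Z$ when
$D\neq0$.
\end{proof}

Now put $Z_j=z_j+\rho$ and regard everything as a function of $\rho$. Then
\[
W_j^2=Q_j(\rho):=\rho^2+2z_j\rho+w_j^2 .
\]
Let $\cF_j$ be the space of functions $E+W_jO$ if $D_j\ne0$, and of functions
$E+\mathrm{const}/Z_j$ if $D_j=0$. Here $E$ and $O$ run over all polynomials of
degree at most $3$ and $2$ respectively. The space $\cF_j$ contains $U_j$,
$X_j$, and $1/X_j$.

\begin{lemma}\label{wronsk}
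Let $P_1,P_2,G_1,G_2$ be real polynomials of degree at most $d\geq 1$, and let
$\beta\in\R$. At a point where $G_1,G_2>0$, the function
$P_1G_1^{-\beta}-P_2G_2^{-\beta}$ either vanishes identically or has a zero of
order at most $4d-1$.
\end{lemma}

\begin{proof}
Suppose that the order $m$ is finite and greater than $d$. Then $P_1$ and $P_2$
are nonzero and vanish to the same order $m_0\le d$. Let $h$ be the ratio of
the two terms, so that $h-1$ has a zero of order $m-m_0$. The nonzero
polynomial
\[
P_1P_2G_1G_2\,h'/h=(P_1'P_2-P_1P_2')G_1G_2-\beta(G_1'G_2-G_1G_2')P_1P_2
\]
has degree at most $4d-2$ and a zero of order $m+m_0-1$. Hence $m\le4d-1$.
\end{proof}

\begin{lemma}\label{zeros}
Let $u_j\in\cF_j$, considered near a point where $W_1W_2\ne0$.

$(i)$ If $u_2-u_1$ has a zero of order at least $12$, then $u_1=u_2$.

$(ii)$ If $Q_1\ne Q_2$ and $u_1=u_2$, then $u_1$ and $u_2$ are polynomials.
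\end{lemma}

\begin{proof}
For $W^2=Z^2-D$, the fourth derivatives of $W$, $ZW$, and $W^3$ are
\[
-\frac{3D(4Z^2+D)}{W^7},\qquad -\frac{15D^2Z}{W^7},\qquad
\frac{9D^2(Z^2-D)}{W^7}.
\]
For $D=0$ the fourth derivative of $1/Z$ is $\pm24Z^2/W^7$. Hence
$u_j^{(4)}=P_jQ_j^{-7/2}$ with $\deg P_j\le2$.

In $(i)$ the difference of the fourth derivatives has a zero of order at least
$8$, so it vanishes identically by Lemma~\ref{wronsk}. Thus $u_2-u_1$ is a
polynomial of degree at most $3$, and it must be zero.

In $(ii)$ we have $P_1^2Q_2^7=P_2^2Q_1^7$. As $Q_1$ and $Q_2$ are distinct
monic quadratics, some complex number is a root of higher multiplicity of $Q_1$
than of $Q_2$. There $P_1^2$ vanishes to order at least $7$. So $P_1=0$, and
then $P_2=0$.
\end{proof}

Define the \emph{obstruction}
\[
\Psi=(U_2-\dot z_2)-(U_1-\dot z_1)=\cL(\dot v)+\cN .
\]
Here $\cN$ is the value of $\Psi$ for $\dot v=0$, and $\cL$ is the linear map
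\[
\cL(\dot v)=\big[\dot A_2(X_2-1)+\dot B_2(X_2^{-1}-1)\big]
-\big[\dot A_1(X_1-1)+\dot B_1(X_1^{-1}-1)\big].
\]
Note that $\Psi(0)=0$. Let $K$ be the kernel of $\cL$. It contains $v$, because
for $\dot v=v$ both brackets equal $\rho$.

\begin{lemma}\label{kernel}
If $Q_1\ne Q_2$, then $K=\R v$. If $Q_1=Q_2$, then
$K=\{\dot z_1=\dot z_2,\ \dot w_1=\dot w_2\}$.
\end{lemma}

\begin{proof}
Each bracket is a linear combination of $\rho$ and one non-polynomial function,
namely $W_j-w_j$ or $1/Z_j-1/z_j$. If $Q_1\neq Q_2$ and the brackets are equal,
then by Lemma~\ref{zeros}$(ii)$ they are the same multiple of $\rho$. So
$\dot v\in\R v$. If $Q_1=Q_2$, then $z_1=z_2$, $w_1=w_2$, and $X_1=X_2$, and
the claim is clear.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{Monodromy}
Write $\rho_1=\rho_1^+$ and $\rho_2=\rho_2^-$. Then
\[
\rho_j(t,s)=A_j(t)\big(X_j(t,s)-1\big)+B_j(t)\big(X_j(t,s)^{-1}-1\big),
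\]
and $\partial_s\rho_j(t,0)\ne0$ because $w_j\ne0$. So \eqref{conf} is
equivalent to
\[
s_2=\varphi_t(s_1)\quad\text{for all }t,\qquad\text{where}\quad
\varphi_t=\rho_2(t,\cdot)^{-1}\circ\rho_1(t,\cdot).
\]
The functions $\varphi_t$ are analytic on a common neighborhood of $0$, and
their Taylor coefficients are continuous in $t$. Two analytic functions that
agree on a sequence of nonzero points tending to $0$ coincide. Hence
Proposition~\ref{reduction} gives the following.

--- $f$ is finitely flexible if and only if $\varphi_t$ does not depend on $t$.

--- $f$ is flexible of order $m$ if and only if the $m$-jet of $\varphi_t$ at
$0$ does not depend on $t$.

\begin{proposition}\label{mono}
For a fixed $t$ the following are equivalent:

$(a)$ the $11$-jet of $\varphi_t$ has zero derivative with respect to $t$;

$(b)$ as $h\to0$, the vector $v(t+h)/h$ converges in $\R^4/K$ to the class of
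some $\dot v$, and $\Psi\equiv0$ for this $\dot v$;

$(c)$ all Taylor coefficients of $\varphi_t$ have zero derivative with respect
to $t$.
\end{proposition}

\begin{proof}
We work with power series in $s$, and all limits are taken coefficientwise. Put
\[
F_h(s)=\rho_2(t+h,\varphi_t(s))-\rho_1(t+h,s).
\]
Since $\rho_1(t+h,s)=\rho_2(t+h,\varphi_{t+h}(s))$, we have
$F_h=J_h\cdot(\varphi_t-\varphi_{t+h})$. Here $J_h$ is a divided difference of
$\rho_2(t+h,\cdot)$. Its coefficients are continuous in $h$, and $J_h(0)\ne0$.
On the other hand, $X_j(t+h,s)=X_j+hX_jL_j(X_j)+o(h)$, and $v$ is continuous.
Therefore
\begin{equation}\label{key}
J_h\cdot(\varphi_t-\varphi_{t+h})=\cL\big(v(t+h)\big)+h\,\cN+o(h).
\end{equation}
The right-hand side is evaluated at $\rho=\rho_1(t,s)$, which is a local
coordinate.

Assume $(a)$. Then the $11$-jet of $\cL(v(t+h)/h)$ tends to that of $-\cN$. By
Lemma~\ref{zeros}$(i)$, the $11$-jet of $\cL$ is an injective linear map on
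$\R^4/K$. So $v(t+h)/h$ converges in this space to the class of some $\dot v$.
The $11$-jet of $\Psi=\cL(\dot v)+\cN$ is zero, so $\Psi\equiv0$ by the same
lemma. This is $(b)$.

If $(b)$ holds, the right-hand side of \eqref{key} is $o(h)$, which gives
$(c)$. Clearly $(c)$ implies $(a)$.
\end{proof}

If $v$ is differentiable, then \eqref{key} and $\cL(v(t))=0$ also give
\begin{equation}\label{dphi}
J_0\cdot\partial_t\varphi_t=-\Psi .
\end{equation}

\subsubsection{Conclusion of the proof}
By Proposition~\ref{mono}, each of $(i)$ and $(ii)$ holds if and only if $(b)$
holds at every $t$. It remains to compare $(b)$ with the two types.

If $f$ is of cubic type at $t$, then $(b)$ holds, since $v\in K$ and $U_j=E_j$.
If $Q_1=Q_2$ at $t$, the convergence in $(b)$ means that $A_2-A_1$ and
$B_2-B_1$ are differentiable at $t$. Denote their derivatives by $A'$ and $B'$.
Then
\begin{equation}\label{diag}
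\Psi=A'(X-1)+B'(X^{-1}-1)+(AX-B/X)\big(L_2(X)-L_1(X)\big).
\end{equation}
So the linear type also implies $(b)$. Hence $(iii)$ implies $(i)$ and $(ii)$.

Conversely, let $(b)$ hold at all points, and fix $t$. There are three cases.

\smallskip
\noindent{\it Case 1: $Q_1\ne Q_2$.} Here $K=\R v$, so $v/|v|$ is
differentiable at $t$. By Lemma~\ref{zeros}$(ii)$ both $U_j$ are polynomials.
By Lemma~\ref{U} both curves are special, and $\Psi\equiv0$ says that the type
is cubic.

\smallskip
\noindent{\it Case 2: $Q_1=Q_2$ and $AB\ne0$.} The coefficients of $X^{\pm3}$
and $X^{\pm2}$ in \eqref{diag} give $\gamma_1=\gamma_2$. Then $A'=B'=0$, and
the type is linear.

\smallskip
\noindent{\it Case 3: $Q_1=Q_2$ and $AB=0$.} Reversing both outer normals if
necessary, we assume that $B=0$ and $A\ne0$. Then $\gamma_j^{(-2)}=0$, and
$\Psi\equiv0$ gives
\[
\gamma_1^{(2)}=\gamma_2^{(2)},\quad \gamma_1^{(1)}=\gamma_2^{(1)},\quad
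B'=0,\quad 2A'=A\big(\gamma_2^{(-1)}-\gamma_1^{(-1)}\big).
\]
If $A'=0$, the type is linear.

If $A'\ne0$, then $z_1\ne z_2$ on a punctured neighborhood of $t$, where the
type is cubic by Case~1. Special curves of both kinds satisfy
$p\dot q-q\dot p=plD$. So the continuous function $\sigma=q_j/p_j$ satisfies
$\dot\sigma=p_jl_j(\sigma^2-1)$ on this punctured neighborhood, and hence also
at $t$. Since $\sigma(t)=\pm1$, it is constant. Thus $B_1\equiv B_2\equiv0$
near $t$. The ratio $A_2/A_1=1+(A_2-A_1)/A_1$ is differentiable at $t$, and
hence so is $v/|v|$. Both curves are isogonal at $t$, and $\Psi\equiv0$ says
that the type is cubic. \qed

\begin{remark}
Let us explain the names in Definition~\ref{special}. Along an isogonal curve
$g^*=\pm g$, so the osculating plane bisects an angle between the tangent
planes of the two ribbons. For a torsion-preserving curve, substituting the
three conditions in \eqref{Etor} gives
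\begin{equation}\label{pE}
pE(Z)=\dot pZ+(Z^2+p^2)(C+kZ).
\end{equation}
The torsion of the deformed curve, multiplied by $|\dot f_j|$, equals
\[
\delta-kZ+\frac{p\dot Z-Z\dot p}{p^2+Z^2}=\delta+C=\delta^* .
\]
So on an interval where a $C^3$ curve is of this kind, its torsion does not
change under the deformation.
\end{remark}

\subsection{Construction of flexible surfaces}\label{construct}

Consider a smooth ribbon $(f_1,f_2)$ whose rulings are nowhere tangent to its
boundary. It determines $p_j$, $k_j$, and $c=z_2-z_1$, and these functions are
invariant under bending.

Suppose that we have smooth functions $q_j,l_j,C_j$ and solutions $\Theta_j$ of
\eqref{ode} with $Z_2-Z_1=c$. Bend the ribbon by $Z_1-z_1$. Then attach outer
ribbons with dihedral angles $\Theta_j$ and with
$\cot\alpha_j^*=l_j/\sin\alpha_j$. By \eqref{turn} the resulting surface has
the prescribed $q_j,l_j,C_j$. So it is enough to solve the equations of the two
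types for these functions. The lengths of the outer rulings are arbitrary.

\subsubsection{Cubic type}
Assume that $p_1p_2\neq0$ and $(c,\,p_1^2-p_2^2)\ne(0,0)$ everywhere. By
\eqref{Eiso} and \eqref{pE}, for special curves of both kinds
\begin{equation}\label{munu}
E_j(Z)=\frac{\dot p_j}{p_j}Z+(Z^2+p_j^2)(\mu_jZ+\nu_j)
\end{equation}
with real functions $\mu_j,\nu_j$. Since $E_j(z_j)=\dot z_j$, the condition of
cubic type is
\[
E_2(Z+c)=E_1(Z)+\dot c .
\]
A real cubic $E_2$ has the form \eqref{munu} if and only if
$E_2(\sqrt{-1}\,p_2)=\sqrt{-1}\,\dot p_2$. So with $\zeta=\sqrt{-1}\,p_2-c$ the
condition becomes
\[
\mu_1\zeta+\nu_1=\frac{\dot\zeta-\zeta\dot p_1/p_1}{\zeta^2+p_1^2}.
\]
As $\zeta$ is not real, this determines $\mu_1,\nu_1$ uniquely, and hence also
$\mu_2,\nu_2$. The possibilities for the outer ribbon at $f_j$ are the
following.

--- The curve can always be made isogonal. Up to the choice of the normal,
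\[
q_j=p_j,\qquad l_j=2p_j\mu_j-k_j,\qquad C_j=2p_j\nu_j .
\]

--- The curve can be made torsion-preserving exactly when $\mu_j=k_j/p_j$. Then
\[
q_j=\sigma p_j,\qquad l_j=\sigma k_j,\qquad C_j=p_j\nu_j ,
\]
where $\sigma$ is any solution of $\dot\sigma=p_jk_j\sigma(\sigma^2-1)$ with
$\sigma^2\ne1$ and $\sigma\nu_j\equiv0$.

Finally take a solution $Z_1$ of $\dot Z=E_1(Z)$ such that $Z_1$ and
$Z_2=Z_1+c$ satisfy $Z_j^2>D_j$, and recover $\Theta_j$ from \eqref{ZW}. On a
short interval this is always possible. In particular, \emph{every such ribbon
is locally isometric to the middle ribbon of a finitely flexible strongly
generic 3-ribbon surface}.

\subsubsection{Linear type}
Here $c=0$. Put $r=x_2/x_1$, $\chi=(r+r^{-1})/2$, and $\psi=(r-r^{-1})/2$. If
$D\ne0$ and $r^2\ne1$, the conditions of linear type on an interval are
$C_1=C_2=0$ and
\[
q_1\pm p_1=r^{\pm1}(q_2\pm p_2),\qquad k_1\pm l_1=r^{\pm1}(k_2\pm l_2).
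\]
Equivalently,
\[
q_1=\frac{\chi p_1-p_2}\psi,\quad q_2=\frac{p_1-\chi p_2}\psi,\quad
l_1=\frac{\chi k_1-k_2}\psi,\quad l_2=\frac{k_1-\chi k_2}\psi .
\]
Write \eqref{ode} as an equation for $\log|\tan(\Theta/2)|$. The term that is
constant in $\tan(\Theta/2)$ is $(kq+lp)/2$, and the other terms for the two
curves match under $\tan(\Theta_2/2)=r\tan(\Theta_1/2)$. So this substitution
takes solutions to solutions if and only if
$2\dot r/r=k_2q_2+l_2p_2-k_1q_1-l_1p_1$. Since $\dot\chi=\psi\dot r/r$, this is
the linear equation
\[
\dot\chi=k_1p_2+k_2p_1-(k_1p_1+k_2p_2)\chi .
\]
Conversely, take a ribbon with $c=0$, a solution $\chi$ with $|\chi|>1$, and a
solution $\Theta_1$ of \eqref{ode}. The formulas above then give a finitely
flexible surface.

\subsection{A lower bound for the order}

\begin{proposition}\label{eight}
There is a strongly generic real analytic 3-ribbon surface that is flexible of
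order $8$ but not finitely flexible.
\end{proposition}

\begin{proof}
Consider the open set of values $(v,\theta_1,\theta_2)$ with $w_1w_2>0$,
$p_1>0>p_2$, and with $\sin\theta_j$, $z_j$, $q_j$, $D_j$, $z_1-z_2$ nonzero.
At each of its points $\Psi$ depends linearly on the ten numbers
$\dot v,k_j,l_j,C_j$.

Suppose that $\Psi\equiv0$. Then both curves are torsion-preserving, and
$C_j=0$. By \eqref{pE}, the coefficients of $\rho^3$ and $\rho^2$ give
$k_1/p_1=k_2/p_2$ and $k_1(z_1-z_2)=0$. So $k_j=l_j=0$ and $\dot v\in\R v$.
Thus $\Psi\equiv0$ defines a line in $\R^{10}$, while the eight equations
$\Psi=O(\rho^9)$ define a subspace of dimension at least $2$.

On an open subset where these eight equations have constant rank, choose an
analytic solution with $\Psi\not\equiv0$, and multiply it by a small constant.
Together with $\dot\theta_j=C_j+k_jz_j-l_jw_j$, it is a system of differential
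equations for $(v,\theta_1,\theta_2)$. Take a local solution near $t=0$. The
functions $k_j$ and $\dot k_j$ are small.

It remains to realize these data by a surface. Put $\alpha_j=\arccos k_j$. For
nearly orthogonal unit vectors $T_1,T_2$, let $e$ be the unit vector near
$T_1\times T_2$ with $\langle e,T_j\rangle=k_j$. Define $S_j$ by
$e=\cos\alpha_jT_j+\sin\alpha_jS_j$, and put $N_j=T_j\times S_j$. Solve
\[
\dot T_j=\sin\alpha_j\,(p_jS_j+z_jN_j),\qquad T_1(0)\perp T_2(0),
\]
and write $\dot e=\beta_2T_2-\beta_1T_1-\beta_0e$. Since
$\langle\dot e,T_j\rangle=\dot k_j-p_j\sin^2\alpha_j$, the numbers $\beta_1(0)$
and $\beta_2(0)$ are close to $p_1$ and $-p_2$, and so they are positive. Take
$\ell>0$ with $\dot\ell=\beta_0\ell$, and put $\dot f_1=\ell\beta_1T_1$ and
$f_2=f_1+\ell e$. Then $\dot f_2=\ell\beta_2T_2$. Attach the outer ribbons as
in Subsection~\ref{construct}. By \eqref{dphi} the $8$-jet of $\varphi_t$ is
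constant, but $\varphi_t$ is not.
\end{proof}

\begin{problem}
The least order that implies finite flexibility of strongly generic surfaces is
$9$, $10$, or $11$. Find it.
\end{problem}

\section{Flexibility of $n$-ribbon surfaces}

In this section we pass to any number of ribbons. We first treat strongly
generic surfaces, and then remove strong genericity in the analytic case.

\subsection{Strongly generic surfaces}

\begin{theorem}\label{nribbon}
Let $f$ be a strongly generic $n$-ribbon surface in $C^{1,2,\dots,2,1}$,
$n\ge3$. Then the following are equivalent: $f$ is finitely flexible; $f$ is
flexible of order $11$; every 3-ribbon subsurface is of linear or of cubic type
at every $t$.
\end{theorem}

\begin{proof}
We combine Theorem~\ref{main} with the reduction to 3-ribbon subsurfaces, which
for finite flexibility is due to Karpenkov~\cite{Kar}. System~\eqref{conf} has
the form $s_{i+1}=\varphi^i_t(s_i)$, where the $\varphi_t^i$ are local
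diffeomorphisms. If a solution, exact or modulo $\lambda^{12}$, has
$s'(0)\ne0$, then all $s_i'(0)$ are nonzero. So all 3-ribbon subsurfaces are
flexible, finitely or of order $11$, and Theorem~\ref{main} gives the third
condition. Conversely, under the third condition no $\varphi_t^i$ depends on
$t$. Then $\Gamma(f)$ is an analytic curve parametrized by $s_1$, which gives
the first two conditions.
\end{proof}

\begin{example}
For every $n$ there are flexible surfaces with all ribbons skew. Let $f_i$ be
the orbits of the vertices of a polygonal line under a screw motion of nonzero
pitch. Choose the line so that its edges miss the axis of the motion when
extended, each edge is orthogonal to the orbits, and consecutive edges are not
parallel. The surface is strongly generic, and $\delta=\tau\ne0$. We have
$k=l=0$ and $\dot\theta=0$, so $C=0$. Hence the solutions of \eqref{ode} are
constant, and \eqref{conf} does not involve $t$.
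\end{example}

\subsection{Weakly generic analytic surfaces}

The definitions of the two types make sense whenever $(z_j,w_j)\ne(0,0)$ for
$j=1,2$, that is, wherever the inner curves have nonzero curvature. Without
strong genericity the passage from three ribbons to $n$ involves a condition on
signs. A similar phenomenon for meshes was found in~\cite{INSS}.

\begin{theorem}\label{analytic}
Let $f$ be a weakly generic real analytic $n$-ribbon surface, $n\ge3$. If some
inner curve is straight, then $f$ is finitely flexible. Otherwise the following
statements hold.

$(i)$ Let $n=3$. Then $f$ is finitely flexible if and only if there are a
subinterval and a choice of normals such that $f$ is of linear or of cubic type
at each point of this subinterval and, in the case $w_1\equiv w_2\equiv0$, also
$z_1z_2>0$ there.

$(ii)$ For any $n$, the surface is finitely flexible if and only if there are
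signs $\epsilon_1,\dots,\epsilon_{n-1}$ with the following property. For each
$i$ the configuration set of $(f_{i-1},f_i,f_{i+1},f_{i+2})$ has points
arbitrarily close to $0$ with $\epsilon_is_i>0$ and $\epsilon_{i+1}s_{i+1}>0$.
\end{theorem}

The proof of $(i)$ identifies the configuration sets that appear in $(ii)$.

\begin{proof}
If $f_i$ is straight, then $p=q=0$ and $\rho_i^\pm\equiv0$. So $\Gamma(f)$
contains the $s_i$-axis. Assume now that no inner curve is straight.

$(i)$ By analyticity, \eqref{conf} holds on $[a,b]$ as soon as it holds on a
subinterval. So we may assume that $(z_j,w_j)\ne(0,0)$ everywhere, and that
each $w_j$ either has no zeros or vanishes identically. If $w_1w_2\neq0$, we
apply Theorem~\ref{main}.

If $w_j\equiv0$, then $\rho_j=\frac12z_j(X_j^{1/2}-X_j^{-1/2})^2$. For fixed
$t$ the solutions of $\rho_1=\rho_2$ near the origin therefore form

--- one analytic arc, if exactly one $w_j$ vanishes;

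--- two transversal analytic arcs, if $w_1=w_2=0$ and $z_1z_2>0$;

--- the origin alone, if $w_1=w_2=0$ and $z_1z_2<0$.

\noindent
The arcs depend analytically on $t$. By the identity theorem, $\Gamma(f)$
consists of the origin and those arcs that do not depend on $t$. Away from the
origin we have $W_1W_2\ne0$ on an arc. So an arc is independent of $t$ if and
only if $\partial_t(\rho_2-\rho_1)=\Psi$ vanishes on it for all~$t$.

The cubic type always implies $\Psi=0$. Where $Q_1\ne Q_2$, the converse holds
by Lemmas~\ref{zeros}$(ii)$ and~\ref{U}. The equality $Q_1=Q_2$ can occur only
in the case of two arcs. These arcs are interchanged when one normal is
reversed, so we choose the normals to make $X_1-1$ and $X_2-1$ have the same
sign on the arc under consideration. Where $Q_1=Q_2$, this arc is $X_1=X_2$,
and $AB\ne0$. By \eqref{diag}, $\Psi$ vanishes on it exactly when the type is
linear. This proves~$(i)$.

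$(ii)$ By the above, the configuration set of each 3-ribbon subsurface is the
origin together with at most two analytic arcs. Each arc has one of the forms
\[
s_{i+1}\sim\beta s_i,\qquad s_{i+1}\sim\beta s_i^2,\qquad
s_i\sim\beta s_{i+1}^2\qquad(\beta\ne0).
\]
Hence all coordinates of a nonzero point of $\Gamma(f)$ are nonzero. This gives
the necessity of the condition.

Conversely, choose for each $i$ a half-arc in the given quadrant. Each half-arc
is the graph of a monotone function given by a convergent Puiseux series.
Composing these functions, we get a path in $\Gamma(f)$ with
\[
s_i=\epsilon_ic_i\lambda^{m_i}+\cdots,\qquad c_i>0,\quad\lambda\ge0 .
\]
We choose the parameter so that $\min m_i=1$. For every $i$ with
$\min(m_i,m_{i+1})=1$, replace the half-arc by the other half of the same arc.
This reverses the signs of exactly those coordinates for which $m_i=1$. So the
new half-arcs are again compatible, and they define a second path with the same
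$c_i$ and $m_i$. The two paths leave the origin with opposite nonzero
velocities. Together they form the $C^1$ curve required in
Proposition~\ref{reduction}$(i)$.
\end{proof}

We do not treat finite flexibility of non-analytic surfaces for which
Theorems~\ref{main} and~\ref{nribbon} do not apply.

\section{Flexibility of developable semidiscrete surfaces}

In this section all ribbons are developable. For a 3-ribbon surface we then
have $C_1=C_2=0$. The normals of the middle ribbon along $f_1$ and $f_2$ agree
up to sign and satisfy $\dot N=z_j\,N\times e$. Hence $z_1=z_2=:z$. The
polynomials $E_j$ are odd, and Theorem~\ref{main} takes the following form.

\begin{corollary}
A strongly generic developable 3-ribbon surface of class $C^3$ is finitely
flexible if and only if at every $t$ either it is of linear type, or both inner
curves are special and $E_1=E_2$. For $p_1p_2\ne0$ the last equality means that
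\[
\mu_1=\mu_2,\qquad
\frac{\dot p_1}{p_1}+\mu_1p_1^2=\frac{\dot p_2}{p_2}+\mu_2p_2^2,
\]
where $\mu=(k+\varepsilon l)/(2p)$ for an isogonal curve and $\mu=k/p$ for a
torsion-preserving one. \qed
\end{corollary}

Here a curve that is torsion-preserving on an interval stays planar there,
since $\delta^*=0$. The case of two isogonal curves is the one settled
in~\cite{Mun}. We finish by finding the optimal order of flexibility.

\begin{theorem}\label{five}
A strongly generic developable $n$-ribbon surface that is flexible of order $5$
is finitely flexible. There is a strongly generic real analytic developable
3-ribbon surface that is flexible of order $4$ but not finitely flexible.
\end{theorem}

\begin{proof}
{\it Order $5$.} As in Theorem~\ref{nribbon}, it is enough to consider $n=3$.
The vector $v$ lies in the hyperplane $z_1=z_2$, so we only need vectors
$\dot v$ from this hyperplane. For them, $\Psi$ and $\cL(\dot v)$ are
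differences $u_2-u_1$, where by Lemma~\ref{U}
\[
u_j=c_1Z+c_2Z^3+W_j(c_3+c_4Z^2)\quad\text{or}\quad u_j=c_1Z+c_2Z^3+c_3/Z,
\]
according as $D_j\ne0$ or $D_j=0$. The constants depend on $j$.

Since $z\ne0$, we may use $\zeta=Z^{-2}$ as a local coordinate. We have
$W_j/Z=\pm(1-D_j\zeta)^{1/2}$. So in both cases the second derivative of
$u_j/Z^3$ with respect to $\zeta$ is $P_j(\zeta)(1-D_j\zeta)^{-3/2}$ with
$\deg P_j\le1$. By Lemma~\ref{wronsk} with $d=1$, a nonzero difference
$u_2-u_1$ has a zero of order at most $5$. Hence the proof of
Proposition~\ref{mono} works with $5$ in place of~$11$.

\smallskip
\noindent{\it Order $4$.} Let $v=(1,y_1,1,y_2)$, where $y_1,y_2,1$ are distinct
positive numbers. Let $\dot v=(0,\dot y_1,0,\dot y_2)$ and
$\gamma_j^{(\pm1)}=0$. Then $\Psi$ depends linearly on the six numbers
$\dot y_j,\gamma_j^{(\pm2)}$.

If $\Psi\equiv0$, then $U_1=U_2$ is an odd cubic vanishing at $Z=1$, that is, a
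multiple of $Z(Z^2-1)$. The function $U_j$ determines $\dot y_j$ and
$\gamma_j^{(\pm2)}$. So the solutions of $\Psi\equiv0$ form a space of
dimension at most $1$. By the first part, this space is the kernel of the map
$\R^6\to\R^5$ given by the coefficients of $\rho,\dots,\rho^5$ in $\Psi$. Thus
this map is onto and its kernel is a line, whose nonzero elements have
$\gamma_1^{(2)}\ne0$. So locally we can choose the six numbers as analytic
functions of $y_1,y_2$ with
\[
\Psi=\rho^5+O(\rho^6),\qquad\gamma_1^{(2)}\ne0 .
\]
Solve the resulting differential equations for $y_j$ near $t=0$. Then solve
\[
\dot\theta_j=\gamma_j^{(2)}\cot(\theta_j/2)+\gamma_j^{(-2)}\tan(\theta_j/2),
\]
which is \eqref{ode} with $C_j=0$.

For a positive function $z(t)$ put $z_j=z$ and $w_j=zy_j$. This only replaces
$\Psi(\rho)$ by $z\Psi(\rho/z)$. The functions $p_j,k_j,l_j$ are now
determined. The ratio $p_j/z$ does not depend on $z$, and neither does
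\[
zk_j=\frac{\gamma_j^{(2)}}{(1-y_j)x_j}+\frac{\gamma_j^{(-2)}x_j}{1+y_j}.
\]
Choose $\theta_1(0)$ so that $k_1(0)\ne k_2(0)$. Choose $z(0)$ so large that
$|k_j(0)|<1$, and put $\alpha_j=\arccos k_j$. The equation
\[
p_1\sin\alpha_1+\dot\alpha_1=p_2\sin\alpha_2+\dot\alpha_2
\]
contains $\dot z/z$ with the coefficient $\cot\alpha_1-\cot\alpha_2\ne0$. Take
for $z$ its local solution, and denote the common value of the two sides by
$\varkappa$.

Let $(e,e',N)$ be a positive orthonormal frame with $\dot e=\varkappa e'$ and
$\dot N=ze'$. Put $T_j=\cos\alpha_j\,e-\sin\alpha_j\,e'$ and $S_j=N\times T_j$.
Then $\dot T_j=\sin\alpha_j\,(p_jS_j+zN)$. Define $\dot f_1=T_1$ and
$f_2=f_1+\ell e$, where $\ell(0)>0$ is small and
\[
\dot\ell=(\sin\alpha_1-\ell\varkappa)\cot\alpha_2-\cos\alpha_1 .
\]
Then $\dot f_2$ is a positive multiple of $T_2$, and the ribbon $(f_1,f_2)$ is
developable. Attach the outer ribbons as in Subsection~\ref{construct}. They
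are developable because $C_j=0$. By \eqref{dphi} the $4$-jet of $\varphi_t$ is
constant and the $5$-jet is not.
\end{proof}

\end{document}
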